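\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Cox{Cox}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\reg{reg}
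\DeclareMathOperator\pr{pr}

\title{Koszul Cox rings of blow-ups of $\mathbb P^3$ and $\mathbb P^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cox ring of the blow-up of $\PP^3$ at any seven points in general position is Koszul. This strengthens the quadratic generation theorem of Belotti and Panizzut. The same holds for all of Mukai's Mori dream blow-ups of dimension at least three, including $\PP^4$ blown up at eight points, with the possible exception of an explicit locus of codimension five in the two cases of type $E_8$. We describe these rings by a collinearity or coplanarity condition in a flag variety, and we bound their syzygies using Frobenius splitting.
\end{abstract}

\maketitle

{\small \textup{2020} \textit{Mathematics Subject Classification}. 14M15, 14C20, 13D02, 16S37}

\section{Introduction}

Write $X_{k,d}$ for $\PP^d$ blown up at $k$ points, over the complex numbers. These varieties belong to Mukai's family $X_{a,b,c}=\Bl_{b+c}(\PP^{c-1})^{a-1}$, whose Picard groups contain the root system of the tree $T_{a,b,c}$ \cite{Mukai04}. For general points, the Cox ring is finitely generated exactly when this tree is a Dynkin diagram, that is, when
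\begin{equation}\label{eq:finite}
\frac1a+\frac1b+\frac1c>1,
\end{equation}
see \cite{Mukai04,CT06}. We grade these rings by anticanonical degree.

Batyrev and Popov \cite{BP04} conjectured that Cox rings of Del Pezzo surfaces have quadratic relations. This was proved in \cite{STV07,LV09,TVV09,SX10}. Sturmfels and Xu \cite{SX10} also treated $d+3$ generic points in $\PP^d$, where their toric degenerations give quadratic Gr\"obner bases. Lesieutre and Park \cite{LP17} showed that $\Cox(X_{7,3})$ is generated in degree one. Belotti and Panizzut \cite{BePa22} then proved that its relations are quadratic for generic points, using a Khovanskii basis found by computer. Cluster structures on these rings are the subject of the recent preprint \cite{Cluster}.

A graded algebra $A$ is \emph{Koszul} if the minimal free resolution of $\CC$ over $A$ is linear. Having generators of degree one and quadratic relations means that the first two maps of this infinite resolution are linear. We show that all the maps are linear, and we replace genericity by an explicit condition.

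\begin{theorem}\label{thm:seven}
Take seven points in $\PP^3$ such that no four are coplanar and none is the vertex of a quadric cone through the other six. Then $\Cox(X_{7,3})$ is Koszul.
\end{theorem}

This is a special case of our main result. General position is made precise in Definition~\ref{def:general}. In type $E$, it says that the Gale dual points define a Del Pezzo surface $S$.

\begin{theorem}\label{thm:main}
Let $2\le a\le c$, assume \eqref{eq:finite}, and let $X_{a,b,c}$ be a blow-up of dimension at least three at points in general position. In the two cases of type $E_8$, namely $X_{8,4}$ and $\Bl_7(\PP^4\times\PP^4)$, assume that $S$ is not of the form
\begin{equation}\label{eq:cuspidal}
\{w^2=z^3+f_6(u,v)\}\subset\PP(1,1,2,3).
\end{equation}
Then $\Cox(X_{a,b,c})$ is Koszul.
\end{theorem}

The inequality $a\le c$ is the usual normalization, since $X_{c,b,a}$ is a small modification of $X_{a,b,c}$ \cite{Mukai04}. The surfaces \eqref{eq:cuspidal} form a $3$-dimensional locus in an $8$-dimensional moduli space. We do not decide the Koszul property on this locus.

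The proof uses no computer calculation. Let $G$ be the group of type $T_{a,b,c}$ and let $F=G/P$ be the flag variety attached to the end of the leg of length $b$. We attach to the points a regular semisimple element $s\in G$, and we show that $\Cox(X_{a,b,c})$ is the section ring of
\[
\{z\in F : z,sz,\dots,s^{b-1}z\text{ span a linear space contained in }F\}.
\]
In dimension at least three we have $b\le3$. We pass from $F$ to this variety in $b-1$ steps. At each step the new ring has regularity at most one over the previous one, and this preserves the Koszul property.

Embeddings of universal torsors in flag varieties, and their description by torus translates, go back to Serganova and Skorobogatov \cite{SS07,SS10} for Del Pezzo surfaces and to Sturmfels and Velasco \cite{SV10} for $X_{d+3,d}$. The idea of proving the Koszul property by splitting partial diagonals is due to Bezrukavnikov \cite{Bez95} and to Inamdar and Mehta \cite{IM94}. Our varieties are projections of Lusztig varieties. Frobenius splittings of Lusztig varieties and of their total spaces are studied in \cite{BHL25,HT08}.

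Section~\ref{sec:prelim} fixes notation for Cox rings and Koszul algebras. Section~\ref{sec:vanishing} contains the two vanishing theorems that we need. In Section~\ref{sec:model} we realize the Cox rings in flag varieties, and in Section~\ref{sec:koszul} we prove that they are Koszul.

\section{Preliminaries on Cox rings and Koszul algebras}\label{sec:prelim}

\subsection{General position}
Put $k=b+c$ and let $p_1,\dots,p_k\in(\PP^{c-1})^{a-1}$ be the blown-up points. Assume that in each factor any $c$ of them are linearly independent. Choose representing vectors in the $j$-th factor, and let $\Omega_j\subset\CC^k$ be their space of linear relations. It has dimension $b$ and projects isomorphically to any $b$ coordinates. The coordinate functions on the spaces $\Omega_j$ define the \emph{Gale dual} points $q_1,\dots,q_k\in(\PP^{b-1})^{a-1}$. These determine the $p_i$ up to projective equivalence. Table~\ref{tab:cases} lists the cases of Theorem~\ref{thm:main}.

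\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$(a,b,c)$ & variety & type & Gale dual points\\ \hline
$(a,1,c)$ & $\Bl_{c+1}(\PP^{c-1})^{a-1}$ & $A_{a+c-1}$ & \\
$(2,2,c)$, $c\ge4$ & $X_{c+2,c-1}$ & $D_{c+2}$ & in $\PP^1$\\
$(3,2,c)$, $c=3,4,5$ & $\Bl_{c+2}(\PP^{c-1})^2$ & $E_{c+3}$ & in $\PP^1\times\PP^1$\\
$(2,3,c)$, $c=4,5$ & $X_{7,3}$, $X_{8,4}$ & $E_{c+3}$ & in $\PP^2$\\ \hline
\end{tabular}
\medskip
\caption{The Mori dream blow-ups of dimension at least three.}\label{tab:cases}
\end{table}

\begin{definition}\label{def:general}
The points are in \emph{general position} if any $c$ of them are linearly independent in each factor and, in type $E$, the blow-up $S$ of $(\PP^{b-1})^{a-1}$ at $q_1,\dots,q_k$ is a Del Pezzo surface. Its degree is then $6-c$.
\end{definition}

For seven points in $\PP^3$, this says that no three $q_i$ are collinear and no six lie on a conic. Gale duality exchanges deleting a point with projecting from it, and it preserves the property that six points of $\PP^2$ lie on a conic \cite{EP00}. So general position is the hypothesis of Theorem~\ref{thm:seven}.

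\subsection{Cox rings as invariant rings}
By \cite{Mukai04}, $\Cox(X_{a,b,c})$ is the ring of invariants of $\CC[x_i,y_i^j: 1\le i\le k,\ 1\le j<a]$ under the substitutions $y_i^j\mapsto y_i^j+w_i^jx_i$ with $w^j\in\Omega_j$. Write $x_K=\prod_{i\in K}x_i$. For $K\subset[k]$ of size $b+1$, let $\phi_K^j$ be a nonzero linear form in the coordinates indexed by $K$ that vanishes on $\Omega_j$. It is unique up to a scalar and has $b+1$ nonzero coefficients. The invariant
\[
h_K^j=x_K\,\phi_K^j(y_1^j/x_1,\dots,y_k^j/x_k)
\]
defines the hyperplane of the $j$-th factor through the $c-1$ points $p_i$ with $i\notin K$. In the anticanonical grading, hyperplane classes have degree $c$ and exceptional divisors have degree one. Hence $x_i$ and $h_K^j$ have degree one.

Let $J\subset[k]$ have size $b$. On $\{x_J\ne0\}$ the action is free, with slice $\{y_i^j=0: i\in J\}$. The polynomial ring is the intersection of its localizations at the monomials $x_J$. Therefore
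\begin{equation}\label{eq:intersection}
\Cox(X_{a,b,c})=\bigcap_{|J|=b}\CC\big[x_J^{-1},\,x_1,\dots,x_k,\,h^j_{J\cup i}: i\notin J,\ 1\le j<a\big],
\end{equation}
and for each $J$ the listed elements $x_i$ and $h^j_{J\cup i}$ are algebraically independent.

\subsection{Koszul algebras}
Let $A$ be a commutative nonnegatively graded algebra with $A_0=\CC$. For a graded module $M$, set
\[
\reg_AM=\sup\{j-i:\Tor_i^A(M,\CC)_j\ne0\}.
\]
Then $A$ is Koszul if and only if $\reg_A\CC=0$. In that case a module concentrated in degrees $0,\dots,r$ has regularity at most $r$.

For a coherent sheaf $\cF$ on a projective variety $Z\subset\PP^N$, we write
\[
M(\cF)=\bigoplus_{n\ge0}H^0(Z,\cF(n)).
\]
It contains $M(\cF(1))(-1)$, and the quotient is concentrated in degree zero. A sheaf is \emph{acyclic} if it has no higher cohomology. The following facts are standard, see \cite[Chapter~2]{PP05}.

\begin{lemma}\label{lem:reg}
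\leavevmode
\begin{enumerate}
\item Let $\mathcal M$ be a family of graded $A$-modules. Suppose that each $M\in\mathcal M$ fits in an exact sequence $0\to K\to N\to M\to Q\to0$ with $\reg_AN\le0$ and $\reg_AQ\le0$, where $K$ has a finite filtration whose layers either have regularity at most $1$ or are of the form $M'(-1)$ with $M'\in\mathcal M$. Then $\reg_AM\le0$ for all $M\in\mathcal M$.
\item If $A$ is Koszul and $A\to A'$ is a map of graded algebras with $A'_0=\CC$ and $\reg_AA'\le1$, then $A'$ is Koszul.
\item If $A=M(\cO_Z)$ is Koszul and $\cF$ has finite length, then $\reg_AM(\cF)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every degree of $\Tor_i(M,\CC)$ occurs in $\Tor_i(N,\CC)$, $\Tor_i(Q,\CC)$ or $\Tor_{i-1}(K,\CC)$. Use induction on $i$ for the whole family at once.

(2) Let $K$ be the fibre of $\CC\otimes^L_AA'\to\CC$. Its homology $H_q(K)$ vanishes for $q<0$ and lies in degrees at most $q+1$. In the exact sequence
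\[
\Tor_i^A(\CC,\CC)\to\Tor_i^{A'}(\CC,\CC)\to H_{i-1}(K\otimes^L_{A'}\CC),
\]
the last term lies in degrees at most $i$, by induction on $i$.

(3) We may assume that $\cF$ has length one. Then $M(\cF)=\CC[x]$ for some $x\in A_1$. Multiplication by $x$ is zero on $\Tor^A(\CC[x],\CC)$, so this space embeds in $\Tor^A(\CC,\CC)$.
\end{proof}

\section{Vanishing theorems on flag varieties}\label{sec:vanishing}

Let $G$ be a simply connected simple group with maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. Fix an element $s\in T$ that is \emph{regular}, meaning that $\alpha(s)\ne1$ for every root $\alpha$. For a weight $\lambda$ we put $L_\lambda=G\times^B\CC_{-\lambda}$, and we use the same symbol on partial flag varieties.

A \emph{relation} between flag varieties $X,X'$ of $G$ is a reduced closed $G$-stable subscheme of $X\times X'$. An \emph{edge sheaf} is a sheaf $\cI_{C'}/\cI_C$, where $C'\subset C$ are relations. Examples are $\cO$, $\cO_C$ and $\cI_C$. We use the following properties of Schubert varieties \cite[Chapters 2 and 3]{BK05}.
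\begin{enumerate}
\item[(S1)] Intersections of unions of Schubert varieties are reduced. For dominant $\lambda$, the bundle $L_\lambda$ is acyclic on every Schubert variety.
\item[(S2)] Let $\Sigma$ be a Schubert variety. Let $f$ be its projection to a smaller flag variety, or the multiplication map on $\overline{BwB}\times^B\Sigma$. Then $Rf_*\cO$ is the structure sheaf of the image. In particular, if $C\subset X\times X'$ and $C'\subset X'\times X''$ are irreducible relations, so is their composite $C\circ C'$, and $R\pr_{13*}(\cO_C\otimes\cO_{C'})=\cO_{C\circ C'}$.
\end{enumerate}
If $U$ is the unipotent radical of a parabolic subgroup containing $T$, then the \emph{Lang map} $u\mapsto u^{-1}sus^{-1}$ is an automorphism of the variety $U$. Indeed, it induces the invertible map $\operatorname{Ad}(s)-1$ on each layer of the central series.

\subsection{Cycles of edge sheaves}
Let $X=X_1\times\dots\times X_m$ be a product of flag varieties, with $m\ge1$. Put $X_{m+1}=X_1$ and define
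\[
\gamma:X\to\prod_{i=1}^m(X_i\times X_{i+1}),\qquad
\gamma(z)=\big((z_1,z_2),\dots,(z_{m-1},z_m),(z_m,sz_1)\big).
\]
The group $G^m$ acts on the target.

\begin{proposition}\label{prop:cycle}
\leavevmode
\begin{enumerate}
\item The map $(g,z)\mapsto g\gamma(z)$ on $G^m\times X$ is smooth. Hence $\gamma^*$ has no higher derived functors on $G^m$-equivariant sheaves. For $G^m$-stable subschemes, $\gamma^{-1}$ preserves reducedness, smoothness and codimension.
\item If $\Theta_1,\dots,\Theta_m$ are edge sheaves and $\cL$ is an ample line bundle on $X$, then $\gamma^*(\Theta_1\boxtimes\dots\boxtimes\Theta_m)\otimes\cL$ is acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It suffices to check the differential at the points $(1,z)$. The set of $z$ where it is not surjective is closed and $T$-stable, so we may assume that $z$ is $T$-fixed. View the cotangent spaces of the $X_i$ inside $\mathfrak g^*$. A covector that kills the directions of $G^m$ has components $(\eta_i,-\eta_i)$. If it also kills the directions of $X$, then $\eta_1=\dots=\eta_m$ and this element is fixed by $s$. The weights of $T^*_{z_1}X_1$ are roots, so $\eta_1=0$. This argument is valid in any characteristic.

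(2) The exterior product of the $\Theta_i$ has the form $\cI_{C'}/\cI_C$ with $C'\subset C$ reduced and $G^m$-stable. So it suffices to show that $\cI_{\gamma^{-1}(C)}\otimes\cL$ is acyclic for every such $C$. Spread out over a finitely generated ring in which all $\alpha(s)-1$ are invertible, and pass to characteristic $p$. By semicontinuity and \cite[Theorem 1.2.8]{BK05}, it is enough to find a Frobenius splitting of $X$ compatible with all $\gamma^{-1}(C)$. By \cite[Lemma 1.1.8]{BK05}, we may assume that every $X_i$ is $G/B$.

Let $\rho$ be the half sum of the positive roots. Let $\sigma$ be the $G$-invariant section of $L_\rho\boxtimes L_\rho$, whose zero set is the complement of the open orbit. Up to a scalar, $(\sigma(B,\cdot)\,\sigma(w_0B,\cdot))^{p-1}$ splits $G/B$ \cite[Section 2.3]{BK05}. The second factor has no zeros on the open cell $U^-B/B$. Thus $f^{p-1}$ splits the affine space $U^-$, where $f(u)=\sigma(B,uB)$.

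Now $\theta=\gamma^*(\sigma\boxtimes\dots\boxtimes\sigma)$ is a section of $\omega_X^{-1}$. On the chart $(U^-)^m$ it equals $f(v_1)\cdots f(v_m)$ up to a scalar, where
\[
v_i=u_i^{-1}u_{i+1}\quad(i<m),\qquad v_m=u_m^{-1}su_1s^{-1}.
\]
The product $v_1\cdots v_m$ is the image of $u_1$ under the Lang map. So $u\mapsto v$ is an automorphism of the chart, and its Jacobian is constant. Hence a scalar multiple of $\theta^{p-1}$ splits the chart, and therefore splits $X$. A splitting of this form is compatible with the zero divisor of $\theta$.

Compatibility passes to irreducible components, unions and intersections \cite[Proposition 1.2.1]{BK05}. Every irreducible relation of codimension at least two is a component of the intersection of two larger ones. By (1), the preimage of a component is a union of components of the preimage. So the preimage of every relation on every edge is compatibly split. Finally, $C$ is a union of products of relations.
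\end{proof}

We use two consequences without further comment. First, taking $\Theta_m=\cO$ gives the same statements for open chains of edge sheaves. Second, suppose that we project to some of the factors and that $\cL$ is ample on the others. Then the higher direct images vanish, as one sees by twisting with a sufficiently ample bundle on the base.

\subsection{Nef line bundles}
The next statement appears in \cite[Theorem 1.2]{BHL25}. We give an independent proof, based on $B$-modules.

A $B$-module is \emph{excellent} if it has a filtration with layers $H^0(\Sigma,L_\mu)$, where $\Sigma\subset G/B$ is a Schubert variety and $\mu$ is dominant. Van der Kallen denotes these layers by $P(\cdot)$, and he denotes by $Q(\cdot)$ the minimal relative Schubert modules. We need three facts about them.
\begin{enumerate}
\item[(B1)] If $N$ is excellent, then $H^i(B,Q(\mu)\otimes N)=0$ for all $\mu$ and all $i>0$ \cite{vdK89}, \cite[Chapter 3]{vdK93}.
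\item[(B2)] The $B\times B$-module $\CC[B]$ has an exhaustive increasing filtration with layers $Q(-\mu)\boxtimes P(\mu)$ \cite[Theorem 1.13]{vdK89}, \cite[Section 4]{BrPo00}.
\item[(B3)] If $N$ is excellent and $\lambda$ is dominant, then $N\otimes\CC_{-\lambda}$ is excellent \cite{Mat89}, \cite[Chapter 6]{vdK93}.
\end{enumerate}

\begin{lemma}\label{lem:nef}
Let $C\subset X\times X$ be an irreducible relation on a flag variety, and put $X_C=\{z:(z,sz)\in C\}$. Let $L_\lambda$ be a line bundle on $X$ with $\lambda$ dominant. Then $L_\lambda|_{X_C}$ is acyclic.
\end{lemma}

\begin{proof}
After pulling back, we may assume that $X=G/B$ and that $C$ is the orbit closure of $(B,wB)$. Consider
\[
\mathcal X=\{(g,z)\in G\times X:(z,gz)\in C\}=G\times^B\overline{BwB},
\]
where $B$ acts on $\overline{BwB}$ by conjugation. By Proposition~\ref{prop:cycle}(1), $X_C$ is the derived fibre of $\mathcal X\to G$ at $s$. By base change it suffices to show that $L_\lambda$ is acyclic on $\mathcal X$. This means that
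\[
H^i\big(B,\CC[\overline{BwB}]\otimes\CC_{-\lambda}\otimes V\big)=0
\]
for all $i>0$ and all finite-dimensional $G$-modules $V$. We induce from the diagonal $B$ to $B\times B$ and apply (B2). It then suffices to prove that
\begin{equation}\label{eq:BB}
H^i\big(B\times B,\ \CC[\overline{BwB}]\otimes(Q(-\mu)\boxtimes N)\big)=0,\qquad N=P(\mu)\otimes\CC_{-\lambda}\otimes V.
\end{equation}

By (S1) and (S2), the vector bundle attached to an excellent module is acyclic on every Schubert variety, and its sections form an excellent module. Write $P(\mu)=H^0(\Sigma,L_{\mu'})$. Then $P(\mu)\otimes V$ is the space of sections over $\Sigma$ of the bundle attached to $V\otimes\CC_{-\mu'}$. Using (B3) twice, we find that $N$ is excellent.

The cohomology of $\CC[\overline{BwB}]\otimes N$ for the right copy of $B$ is the cohomology of the bundle attached to $N$ on $\overline{BwB}/B$. It is therefore an excellent module placed in degree zero. Now \eqref{eq:BB} follows from (B1).
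\end{proof}

\section{Cox rings inside flag varieties}\label{sec:model}

Let $G$ have Dynkin diagram $T_{a,b,c}$ with $b\le3$. Its simple roots form a chain $\alpha_1,\dots,\alpha_{k-1}$ and a chain $\beta_1,\dots,\beta_{a-1}$, with $\beta_1$ joined to $\alpha_b$. Let $\eps_1$ be the fundamental weight of $\alpha_1$, let $V$ be the corresponding representation, and put $\eps_{i+1}=\eps_i-\alpha_i$. Choose vectors $e_i\in V$ of weight $\eps_i$, with dual coordinates $x_i$. Let $F=G/P\subset\PP(V)$ be the orbit of $[e_1]$. For regular $s\in T$ and $0\le r\le b-1$, define the reduced subscheme
\[
Z_r=\{z\in F: z,sz,\dots,s^rz\text{ span a linear space contained in }F\}.
\]
We write $A^{(r)}=M(\cO_{Z_r})$, and a hat denotes an affine cone. If $b=1$, then $Z_0=F$ is the Grassmannian $\Gr(a,a+c)$.

Suppose that $b\ge2$. Deleting $\alpha_1$ gives a subgroup $G'$ of type $T_{a,b-1,c}$, whose data we denote by $V'$, $F'$ and $Z'_r$. Grade $\mathfrak g$ and $V$ by the coefficient of $\alpha_1$. Then $V'=\mathfrak g_{-1}e_1$, with highest weight $\eps_2$. The lines of $F$ through $[e_1]$ are the lines $\langle e_1,v\rangle$ with $[v]\in F'$ \cite[Section 4]{LM03}. For such a vector $v=\xi e_1$ we have $\exp(\xi)e_1=e_1+v$.

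Let $\Gamma\subset F\times F$ be the relation of lying on a common line of $F$. By Proposition~\ref{prop:cycle} with $m=1$, we have $Z_1=\gamma^{-1}(\Gamma)$ and
\begin{equation}\label{eq:projnormal}
H^1(F,\cI_{Z_1}(n))=0\qquad\text{for }n\ge1.
\end{equation}

\subsection{Local structure}

\begin{lemma}\label{lem:charts}
\leavevmode
\begin{enumerate}
\item For $r\ge1$, the chart $Z_r\cap\{x_1\ne0\}$ is isomorphic to $\widehat Z'_{r-1}$. Under this isomorphism, each weight coordinate $x$ on $V'$ corresponds to a nonzero multiple of $x/x_1$.
\item The variety $Z_r$ is irreducible and normal.
\item For $i\ne j$, the locus $\{x_i=x_j=0\}$ has codimension at least two in $Z_{b-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $z=u[e_1]$, with $u$ in the unipotent radical of the parabolic opposite to $P$. Put $g=u^{-1}sus^{-1}$. Then $u^{-1}$ takes $z$, $sz$ and $s^{-1}z$ to
\[
[e_1],\qquad g[e_1],\qquad s^{-1}g^{-1}s[e_1].
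\]
So $z\in Z_1$ if and only if $g=\exp\xi$ with $\xi\in\mathfrak g_{-1}$ and $\xi e_1\in\widehat F'$. In that case $z\in Z_2$ if and only if $s^{-1}\xi e_1$ and $\xi e_1$ span a subspace of $\widehat F'$, that is, $\xi e_1\in\widehat Z'_1$. The Lang map is an isomorphism, and $\xi$ is obtained by applying $\operatorname{Ad}(s)-1$ to the component of $\log u$ in $\mathfrak g_{-1}$. This gives the claim about coordinates.

(2) Translation by $w\in W$ replaces $s$ with another regular element. So (1) describes $Z_r$ on all $W$-translates of the chart, and these cover $F$. The cone $\widehat F'$ is irreducible and normal. The same holds for $\widehat Z'_1$, by induction and by \eqref{eq:projnormal} for $G'$. The charts at $w[e_1]$ and $w[e_2]$ meet in $Z_r$, because the line through these points is $s$-stable and so lies in $Z_r$. These lines connect all $T$-fixed points of $F$.

(3) Since $S_k\subset W$, we may take $(i,j)=(1,2)$. For $b=1$ we have two distinct Pl\"ucker coordinates, and the claim is classical. Let $b\ge2$. The locus lies in the union of the cells $B^-w[e_1]$, where $w$ is a minimal coset representative of length at least two. As $\alpha_1$ is an end node, every reduced word for $w$ ends in $s_{\alpha_2}s_{\alpha_1}$. Thus $w\alpha_1$ and $w(\alpha_1+\alpha_2)$ are negative roots, and the weights $w\eps_2$ and $w\eps_3$ are greater than $w\eps_1$. Hence $w^{-1}$ moves the cell into $\{x_1\ne0,\ x_2=x_3=0\}$. We conclude by (1) and induction on $b$.
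\end{proof}

\subsection{The points attached to $s$}
Let $b\in\{2,3\}$. Put $t_i=\eps_i(s)$ and $t_K=\prod_{i\in K}t_i$. Define $\kappa_1,\dots,\kappa_{a-1}$ so that
\begin{equation}\label{eq:parameters}
\alpha_i(s)=t_i/t_{i+1},\qquad\beta_1(s)=(\kappa_1t_1\cdots t_b)^{-1},\qquad\beta_j(s)=\kappa_{j-1}/\kappa_j\quad(j\ge2).
\end{equation}
Now grade $\mathfrak g$ and $V$ by the coefficient of $\beta_1$. As modules over $SL_k\times SL_{a-1}$, the top two pieces of $V$ are
\[
V_0=\langle e_1,\dots,e_k\rangle,\qquad V_1=\Lambda^{b+1}V_0\otimes\CC^{a-1}.
\]
The piece of $\mathfrak g$ of degree $-1$ is $\Lambda^bV_0\otimes\CC^{a-1}$, and it maps $V_0$ to $V_1$ by the wedge product. On the $j$-th copy of $\Lambda^bV_0$ or $\Lambda^{b+1}V_0$, the element $s$ multiplies the basis vector $e_K$ by $\kappa_jt_K$. Since $s$ is regular, the $t_i$ are distinct and $\kappa_jt_J\ne1$ whenever $|J|=b$. Therefore the space
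\begin{equation}\label{eq:Omega}
\Omega_j=\big\{(f(t_1),\dots,f(t_k)): f=f_0+f_1t+\dots+f_bt^b,\ f_b=(-1)^b\kappa_jf_0\big\}
\end{equation}
projects isomorphically to any $b$ coordinates. Let $X(s)$ be the blow-up $X_{a,b,c}$ whose spaces of relations are these $\Omega_j$.

\begin{theorem}\label{thm:model}
The graded algebras $\Cox(X(s))$ and $A^{(b-1)}$ are isomorphic.
\end{theorem}

\begin{proof}
Write $Z=Z_{b-1}$, and let $\zeta_K^j$ be the coordinates on $V_1$. For $|J|=b$ put $\widehat Z_J=\widehat Z\cap\{x_J\ne0\}$. If $J=[b]$, we apply Lemma~\ref{lem:charts}(1) $b-1$ times and arrive at the cone over the big cell of a Grassmannian. The coordinates of that cell have weights $\eps_i$ and $\eps_i-\beta_1-\dots-\beta_j$ with $i>b$. Using $S_k\subset W$, we obtain for every $J$
\begin{equation}\label{eq:ZJ}
\cO(\widehat Z_J)=\CC\big[x_J^{-1},\,x_1,\dots,x_k,\,\zeta^j_{J\cup i}: i\notin J,\ 1\le j<a\big],
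\end{equation}
where the $x_i$ and $\zeta^j_{J\cup i}$ are algebraically independent. By Lemma~\ref{lem:charts}(2) and (3), $A^{(b-1)}$ is the intersection of these rings.

Fix $j$, and take $v\in\widehat Z$ with all $x_i\ne0$. Let $v_0$ and $\zeta$ be its components in $V_0$ and in the $j$-th copy of $\Lambda^{b+1}V_0$. The wedge product of these two components vanishes on all of $\widehat F$. Indeed, it vanishes on the dense orbit of the opposite parabolic attached to $\beta_1$.

Put $v_r=s^rv_0$. The vectors $v_0,\dots,v_{b-1}$ are independent by the Vandermonde determinant. Define a linear map $\chi$ on their span by $\chi(v_r)=s^r\zeta$. Since $v,\dots,s^{b-1}v$ span a subspace of $\widehat F$, we have $u\wedge\chi(u)=0$ for all $u$. By exactness of the Koszul complex, there is $\eta\in\Lambda^bV_0$ with $\chi(u)=u\wedge\eta$. For $1\le r\le b-1$ we get
\[
v_r\wedge\eta=s\chi(v_{r-1})=v_r\wedge s\eta .
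\]
Hence $(s-1)\eta$ is divisible by $v_1\wedge\dots\wedge v_{b-1}$. So there is $y\in\CC^k$ with
\[
\zeta=v_0\wedge(s-1)^{-1}\Big(v_1\wedge\dots\wedge v_{b-1}\wedge\sum_ix_iy_ie_i\Big).
\]
In coordinates this reads $\zeta_K^j=x_K\psi_K(y)$. Here $\psi_K$ is a linear form in the $y_i$ with $i\in K$, whose coefficients do not depend on $v$.

The form $\psi_K$ vanishes at $y_i=t_i^r$ for $1\le r\le b-1$. It also vanishes at $y_i=\kappa_jt_i^b+(-1)^b$, because
\[
(s-1)(v_0\wedge\dots\wedge v_{b-1})=v_1\wedge\dots\wedge v_{b-1}\wedge\big(\kappa_jv_b+(-1)^bv_0\big).
\]
Thus $\psi_K$ vanishes on $\Omega_j$, and $\psi_K=c_K^j\phi_K^j$ for a constant $c_K^j$. This constant is nonzero by \eqref{eq:ZJ}.

It follows that the functions $\zeta_K^j/(c_K^jx_K)$ satisfy every linear relation among the forms $\phi_K^j$. After inverting all $x_i$, the Cox ring is $\CC[x_1^{\pm1},\dots,x_k^{\pm1}]\otimes\bigotimes_j\operatorname{Sym}(\Omega_j^\perp)$. So $x_i\mapsto x_i$ and $h_K^j\mapsto\zeta_K^j/c_K^j$ define a graded ring map from it to the function field of $\widehat Z$. This map identifies the $J$-th ring in \eqref{eq:intersection} with \eqref{eq:ZJ} for every $J$. Hence it is injective and identifies the two intersections.
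\end{proof}

\begin{lemma}\label{lem:existence}
Every variety in Theorem~\ref{thm:main} with $b\ge2$ is isomorphic to $X(s)$ for some regular $s\in T$.
\end{lemma}

\begin{proof}
Any nonzero numbers $t_i,\kappa_j$ satisfy \eqref{eq:parameters} for some $s\in T$. The parameters of this $s$ differ from the given ones by a rescaling $(t_i,\kappa_j)\mapsto(\mu t_i,\mu^{-b}\kappa_j)$, which does not change \eqref{eq:Omega}.

In type $D$, the $q_i\in\PP^1$ are distinct. Choose a coordinate with $q_i\notin\{\pm2,\infty\}$, write $q_i=t_i+t_i^{-1}$, and take $\kappa_1=1$. The values of the roots are $t_i/t_l$ and $(t_it_l)^{\pm1}$ for $i\ne l$. None of them equals $1$.

In type $E$, we first find an irreducible nodal curve $R\in|-K_S|$. In degree three, take a general tangent plane section. In degree two, take the preimage of a general tangent line to the branch quartic. In degree one, write $S$ as $w^2=z^3+f_4z+f_6$. All anticanonical curves are irreducible. If none is nodal, then six are cuspidal, since the associated elliptic surface has Euler number $12$. Then $f_4$ has six zeros and vanishes identically. This is the excluded case \eqref{eq:cuspidal}.

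Write $R=\PP^1/(0\sim\infty)$, so that $\sum n_i[t_i]\mapsto\prod t_i^{n_i}$ identifies $\Pic^0(R)$ with $\CC^*$. The exceptional curve $E_i\subset S$ meets $R$ in one smooth point $t_i\in\CC^*$. Let $H_j$ be the hyperplane class of the $j$-th factor $\PP^{b-1}$. It restricts to a complete linear system of degree $b$ on $R$. Such a system is given by the polynomials in \eqref{eq:Omega}, where $\kappa_j^{-1}$ is the product of the points of a general member. So these parameters give the required Gale dual points.

It remains to show that $s$ is regular. Identify the root lattice with $K_S^\perp$ by setting
\[
\alpha_i=E_i-E_{i+1},\qquad\beta_1=H_1-E_1-\dots-E_b,\qquad\beta_2=H_2-H_1\quad(\text{if }a=3).
\]
By \eqref{eq:parameters}, $\alpha(s)$ is the class of $\cO_S(\alpha)|_R$ in $\Pic^0(R)$. Let $\alpha$ be a root. Since $-K_S$ is ample, none of $\alpha$, $-\alpha$ and $K_S+\alpha$ is effective. Riemann--Roch then gives $H^1(S,K_S+\alpha)=0$. Hence $H^0(R,\cO_S(\alpha)|_R)=0$, and $\alpha(s)\ne1$.
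\end{proof}

\section{The Koszul property}\label{sec:koszul}

We keep the notation of Section~\ref{sec:model}. Let $\nu$ be a weight of $T$ that is dominant for $G'$. Let $Q_\nu\subset P$ be the parabolic subgroup whose Levi factor has the simple roots $\alpha\ne\alpha_1$ with $\langle\nu,\alpha\rangle=0$. Let $\cE_\nu$ be the direct image of $L_\nu$ under $G/Q_\nu\to F$. If $\nu$ is dominant for $G$ and $n\ge1$, then $L_{\nu+n\eps_1}$ is ample on $G/Q_\nu$.

\subsection{Collinearity}
We first pass from $F$ to $Z_1$. Part (2) below is needed for the step from $Z_1$ to $Z_2$.

\begin{proposition}\label{prop:one}
Let $b\ge2$.
\begin{enumerate}
\item The algebra $A^{(1)}$ is Koszul.
\item If $\nu$ is dominant for $G$, then $\reg_{A^{(1)}}M(\cE_\nu|_{Z_1})\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a sheaf on $F$ a \emph{tail} if it has the form
\[
\pr_{0*}\big(\Theta_0(z_0,z_1)\otimes\dots\otimes\Theta_{m-1}(z_{m-1},z_m)\otimes\cL(z_1,\dots,z_m)\big),\qquad m\ge0.
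\]
Here $z_0\in F$, the other $z_i$ run over flag varieties, the $\Theta_i$ are edge sheaves, and $\cL$ is ample. Tails are $G$-equivariant, hence locally free. For tails $\cG,\cH$ we have
\begin{equation}\label{eq:tails}
\cG\otimes\cH(n)\text{ is acyclic for }n\ge1.
\end{equation}
This is Proposition~\ref{prop:cycle} for the chain obtained by joining the two chains at $z_0$.

Let $\Delta$ denote the diagonal. Adding an edge $\cI_\Delta$ in front of a tail $\cG$, with $\cO(1)$ at the old initial vertex, gives a tail $\cG^+$ and an exact sequence
\begin{equation}\label{eq:plus}
0\to\cG^+\to H^0(\cG(1))\otimes\cO_F\to\cG(1)\to0.
\end{equation}
Put $A=A^{(0)}$. By \eqref{eq:tails} we get an exact sequence
\[
0\to M(\cG^+(1))(-1)\to H^0(\cG(1))\otimes A\to M(\cG(1))\to0.
\]
So $\reg_AM(\cG(1))\le0$ for every tail, by Lemma~\ref{lem:reg}(1). Taking $\cG=\cO_F$ recovers the fact that $A$ is Koszul \cite{Bez95,IM94}.

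(1) For $j\ge0$, consider the expression
\[
\cI_\Gamma(z_0,z_1)\otimes\cI_\Delta(z_1,z_2)\otimes\dots\otimes\cI_\Delta(z_j,z_{j+1}).
\]
Let $\cW_j$ be the tail obtained from it on $F^{j+2}$, with $\cO(1)$ at each of $z_1,\dots,z_{j+1}$. Next set $z_{j+1}=sz_0$, put $\cO(1)$ at each of $z_1,\dots,z_j$, and let $\cS_j$ be the direct image under $\pr_0:F^{j+1}\to F$. Thus $\cS_0=\cI_{Z_1}$. We tensor the sheaf defining $\cW_j$ with the sequence $0\to\cI_\Delta\to\cO\to\cO_\Delta\to0$ on the edge $(z_{j+1},sz_0)$. Its direct image is an exact sequence
\begin{equation}\label{eq:cut}
0\to\cS_{j+1}\to\cW_j\to\cS_j(1)\to0.
\end{equation}
Apply Proposition~\ref{prop:cycle} with $G/Q_\nu$ in place of $F$ at the vertex $z_0$. For $\nu$ dominant for $G$, it shows that
\begin{equation}\label{eq:S}
\cS_j\otimes\cE_\nu(n)\text{ is acyclic for }n\ge1.
\end{equation}
With $\nu=0$ we obtain exact sequences
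\[
0\to M(\cS_{j+1}(1))\to M(\cW_j(1))\to M(\cS_j(2))\to0.
\]
Lemma~\ref{lem:reg}(1) gives $\reg_AM(\cS_j(2))\le0$ for all $j$. So the ideal $M(\cS_0)$ of $Z_1$ has regularity at most $2$. By \eqref{eq:projnormal} we have $\reg_AA^{(1)}\le1$, and Lemma~\ref{lem:reg}(2) applies.

(2) Put $\cG_{-1}=\cE_\nu(-1)$. Let $X$ be the flag variety on which $L_\nu$ is ample. The closed orbit in $F\times X$ is $G/Q_\nu$. Its ideal, together with $L_\nu$, defines a tail $\cG_0$. Put $\cG_{t+1}=\cG_t^+$ for $t\ge0$. For every $t\ge0$ we then have an exact sequence of vector bundles
\begin{equation}\label{eq:G}
0\to\cG_t\to\cO_F^{\oplus r_t}\to\cG_{t-1}(1)\to0.
\end{equation}

We claim that $\cS_j\otimes\cG_t(n)$ is acyclic for $n\ge2$, $j\ge0$ and $t\ge-1$. For $t=-1$ this is \eqref{eq:S}. For $t\ge0$ and $q\ge1$ we have
\[
H^q(\cS_j\otimes\cG_t(n))\cong H^{q+1}(\cS_{j+1}\otimes\cG_t(n-1))\cong H^q(\cS_{j+1}\otimes\cG_{t-1}(n)).
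\]
The first isomorphism follows from \eqref{eq:cut} and \eqref{eq:tails}. The second follows from \eqref{eq:G} and from \eqref{eq:S} with $\nu=0$. Induction on $t$ proves the claim.

Now let $t\ge0$ and $n\ge1$. By \eqref{eq:tails}, the group $H^1(Z_1,\cG_t(n))$ embeds in $H^2(\cS_0\otimes\cG_t(n))$. By \eqref{eq:G} and \eqref{eq:S}, the latter is isomorphic to $H^1(\cS_0\otimes\cG_{t-1}(n+1))$, which vanishes by the claim. Restricting \eqref{eq:G} to $Z_1$, we get exact sequences
\[
0\to M(\cG_t|_{Z_1})\to(A^{(1)})^{\oplus r_t}\to M(\cG_{t-1}(1)|_{Z_1})\to Q_t\to0
\]
with $Q_t$ concentrated in degree zero. We conclude by Lemma~\ref{lem:reg}(1), applied to the modules $M(\cG_t(1)|_{Z_1})$ with $t\ge-1$.
\end{proof}

\subsection{Coplanarity}
Now let $(a,b)=(2,3)$. Then $G'$ has type $D_{c+2}$ and $V'$ is a half-spin representation. In particular $V'$ is minuscule. Let $\Gamma'\subset F'\times F'$ be the collinearity relation.

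The variety $G\times^PF'$ parametrizes the pointed lines $(z,\ell)$ of $F$. It carries two smooth relations: $\Pi=G\times^P(F'\times F')$ is the relation of having the same point, and $\Lambda$ is the relation of having the same line. In the setting of Proposition~\ref{prop:cycle} with $m=2$, put
\[
Y=\gamma^{-1}(\Pi\times\Lambda)=\big\{\big((z,s^{-1}\ell),(z,\ell)\big): z,sz\in\ell\big\},\qquad D=\gamma^{-1}(\Pi\times\Delta).
\]
Then $Y$ is smooth and $D$ is a divisor in $Y$. The projection $\pi:Y\to Z_1$ maps $D$ to the finite set of fixed points of $s$, and it is bijective elsewhere. Since $Z_1$ is normal, $\pi_*\cO_Y=\cO_{Z_1}$. We write $\cO_Y(1)=\pi^*\cO(1)$.

A \emph{kernel} is a $P$-equivariant coherent sheaf $\Phi$ on $F'\times F'$. It induces a $G$-equivariant sheaf on $\Pi$, and we set
\[
\Phi_Y=\gamma^*(\Phi\boxtimes\cO_\Lambda),\qquad N(\Phi)=M(\pi_*\Phi_Y).
\]
By Proposition~\ref{prop:cycle}(1), the functor $\Phi\mapsto\Phi_Y$ is exact and $\Phi_Y(-D)\to\Phi_Y$ is injective. We linearize $\cO_{F'}(1)$ as $L_{\eps_2}$. The diagonal in $\Lambda$ is cut out by the determinant of the two points on their line, so $\cO_Y(D)=L_{\eps_1-\eps_2}$. Hence
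\begin{equation}\label{eq:twist}
\Phi(1,0)_Y\cong\Phi(0,1)_Y\cong\Phi_Y(-D)\otimes\cO_Y(1).
\end{equation}

Let $\nu$ be dominant for $G'$ and put $X_\nu=P/Q_\nu$. For irreducible relations $C_1\subset F'\times X_\nu$ and $C_2\subset X_\nu\times F'$, define the kernel
\[
\Phi(C_1,\nu,C_2)=\pr_{13*}(\cO_{C_1}\otimes L_\nu\otimes\cO_{C_2}).
\]
We write $*$ for a relation that is the whole product. We call $\Phi(C_1,\nu,C_2)$ \emph{basic} if $\nu$ is dominant for $G$. The weight $\eps_2$ is not dominant for $G$. The point of the next lemma is that only basic kernels appear nevertheless.

\begin{lemma}\label{lem:layers}
\leavevmode
\begin{enumerate}
\item Let $\Phi(C_1,\nu,C_2)$ be basic. There is an exact sequence
\[
0\to\cK\to\Phi(*,\nu,C_2)\to\Phi(C_1,\nu,C_2)\to0
\]
in which $\cK(1,0)$ has a finite filtration with basic layers. If $C_2=*$, then the second relation of each layer is also $*$.
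\item The kernel $\cI_{\Gamma'}(1,1)$ has a finite filtration with basic layers.
\end{enumerate}
\end{lemma}

\begin{proof}
At first we only assume that $\nu$ is dominant for $G'$, and we write $Q=Q_\nu$. The bundle $L_\nu$ is ample on $X_\nu$. By Proposition~\ref{prop:cycle} for $G'$, the sheaf $\Theta\otimes L_\nu\otimes\cO_{C_2}$ has no higher direct images under $\pr_{13}$ when $\Theta$ is an edge sheaf. This gives the exact sequence. By (S1), it also shows that $\cK(1,0)$ has a filtration with layers
\begin{equation}\label{eq:layer}
\pr_{13*}\big((\cI_{\partial O}/\cI_{\overline O})(1,0)\otimes L_\nu\otimes\cO_{C_2}\big).
\end{equation}
Here $O$ runs over the orbits in $F'\times X_\nu$ that do not lie in $C_1$, and $\partial O=\overline O\setminus O$.

View $O$ as a $Q$-orbit in $F'$. It contains a unique $B$-orbit that is closed in $O$. Let $\tau$ be the weight of $V'$ corresponding to this $B$-orbit, and let $\Sigma_\tau\subset F'$ be its closure. Then $\tau$ is dominant for the Levi factor of $Q$, and
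\[
Q\Sigma_\tau=\overline O,\qquad Q\,\partial\Sigma_\tau=\partial O .
\]
For every union $\Sigma$ of Schubert varieties, the map $f:Q\times^B\Sigma\to F'$ satisfies $Rf_*\cO=\cO_{Q\Sigma}$. This follows from (S1), (S2) and the Mayer--Vietoris sequence. Indeed, $Q(\Sigma\cap\Sigma')=Q\Sigma\cap Q\Sigma'$, because a closed $B$-stable set that meets a $Q$-orbit contains its closed $B$-orbit.

Since $V'$ is minuscule, the coordinate dual to the weight $\tau$ cuts out $\partial\Sigma_\tau$ in $\Sigma_\tau$ with multiplicity one. So there is a $B$-equivariant isomorphism
\[
(\cI_{\partial\Sigma_\tau}/\cI_{\Sigma_\tau})(1)\cong\cO_{\Sigma_\tau}\otimes\CC_{-\tau}.
\]
Let $C_\tau\subset F'\times P/B$ be the relation with fibre $\Sigma_\tau$ over the base point. We have shown that $(\cI_{\partial O}/\cI_{\overline O})(1,0)$ is the derived direct image of $\cO_{C_\tau}\otimes L_\tau$. Therefore \eqref{eq:layer} is the derived direct image from $F'\times P/B\times F'$ of
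\[
\cO_{C_\tau}\otimes L_{\nu+\tau}\otimes\cO_{\widetilde C_2},
\]
where $\widetilde C_2$ is the preimage of $C_2$.

Let $\alpha\ne\alpha_1$ be a simple root. We have $\langle\tau,\alpha\rangle\ge-1$, and $\langle\tau,\alpha\rangle\ge0$ if $\langle\nu,\alpha\rangle=0$. So $\nu+\tau$ is dominant for $G'$. If $\langle\nu+\tau,\alpha\rangle=0$, then $\langle\tau,\alpha\rangle\le0$, and $\Sigma_\tau$ is stable under the minimal parabolic subgroup of $\alpha$. Thus $C_\tau$ is the preimage of an irreducible relation $C_1'\subset F'\times X_{\nu+\tau}$. We push forward along $P/B\to X_{\nu+\tau}$ and use (S2). This shows that \eqref{eq:layer} equals $\Phi(C_1',\nu+\tau,C_2')$, where $C_2'$ is the image of $\widetilde C_2$.

It remains to examine $\alpha_1$. Let $d(\tau)$ be the coefficient of $\alpha_2$ in $\eps_2-\tau$. Then
\[
\langle\tau,\alpha_1\rangle=d(\tau)-1.
\]
In (1), the closed orbit lies in $C_1$. So $\tau\ne\eps_2$, $d(\tau)\ge1$, and $\nu+\tau$ is dominant for $G$.

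For (2), take $\nu=\eps_2$, so that $X_\nu=F'$, and take $C_1=\Gamma'$ and $C_2=\Delta$. Then $\cK(1,0)=\cI_{\Gamma'}(1,1)$. The weights with $d(\tau)\le1$ correspond to points collinear with $[e_2]$. So every layer has $d(\tau)\ge2$, and $\langle\eps_2+\tau,\alpha_1\rangle=d(\tau)-2\ge0$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\Phi=\Phi(C_1,\nu,C_2)$ be basic, and let $\Phi'$ be either $\Phi(*,\nu,C_2)$ or $\Phi(C_1,\nu,*)$. Then $\Phi_Y(n)$ is acyclic for $n\ge0$, and $N(\Phi')\to N(\Phi)$ is surjective in degrees $n\ge1$.
\end{lemma}

\begin{proof}
We regard $C_1$ and $C_2$ as irreducible relations between $G\times^PF'$ and $X=G/Q_\nu$. Consider the cycle of length three
\[
\widetilde Y=\{(z_1,z,z_2):(z_1,z)\in C_1,\ (z,z_2)\in C_2,\ (z_2,sz_1)\in\Lambda\},
\]
with the bundle $L_{\nu+n\eps_1}$ at the vertex $z$. By Proposition~\ref{prop:cycle}(1), all tensor products and restrictions used here agree with the derived ones.

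Pushing forward to $(z_1,z_2)$ gives $\Phi_Y(n)$, by the projection formula. On the other hand, $(z,z_2,sz_1,sz)$ is a chain for the relations $C_2,\Lambda,C_1$. Put $C=C_2\circ\Lambda\circ C_1$. By (S2) and base change, the derived direct image of $\cO_{\widetilde Y}$ on $X$ is $\cO_{X_C}$. Hence
\[
H^i(Y,\Phi_Y(n))\cong H^i(X_C,L_{\nu+n\eps_1}),
\]
and the first claim follows from Lemma~\ref{lem:nef}.

Replacing $\Phi$ by $\Phi'$ replaces $C$ by a relation $C'\supset C$. The map on sections becomes restriction from $X_{C'}$ to $X_C$. For $n\ge1$ the line bundle is ample, so this map is surjective by Proposition~\ref{prop:cycle}(2) for the edge sheaf $\cI_C/\cI_{C'}$.
\end{proof}

\begin{proposition}\label{prop:two}
The algebra $A^{(2)}$ is Koszul.
\end{proposition}

\begin{proof}
All regularities are taken over the Koszul algebra $A^{(1)}$. We first show that $\reg N(\Phi)\le0$ for every basic kernel $\Phi=\Phi(C_1,\nu,C_2)$. Lemmas~\ref{lem:layers}(1) and~\ref{lem:basic} give an exact sequence
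\begin{equation}\label{eq:step}
0\to N(\cK)\to N(\Phi(*,\nu,C_2))\to N(\Phi)\to Q\to0
\end{equation}
with $Q$ concentrated in degree zero. The same lemmas show that $\cK(1,0)_Y(n)$ is acyclic for $n\ge0$, and that $N(\cK(1,0))$ has a filtration with layers $N(\Psi)$, where each $\Psi$ is basic. By \eqref{eq:twist} we get an exact sequence
\[
0\to N(\cK(1,0))(-1)\to N(\cK)_{\ge1}\to M(\cF(1))(-1)\to0,\qquad\cF=\pi_*(\cK_Y|_D).
\]
The sheaf $\cF$ has finite length, so the last term has regularity at most $1$ by Lemma~\ref{lem:reg}(3). Thus $N(\cK)$ has a filtration whose layers either have regularity at most $1$ or are of the form $N(\Psi)(-1)$. All of this remains true with the two factors $F'$ exchanged.

We now proceed in three steps.
\begin{enumerate}
\item If $C_1=C_2=*$, then $\Phi_Y=\pi^*\cE_\nu$. The claim is Proposition~\ref{prop:one}(2).
\item For the family of basic kernels with $C_1=*$, use the exchanged form of \eqref{eq:step}. Its second term is covered by step (1), and its layers $\Psi$ stay in the family. So Lemma~\ref{lem:reg}(1) applies.
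\item For the family of all basic kernels, use \eqref{eq:step} itself. Its second term is covered by step (2), and Lemma~\ref{lem:reg}(1) applies again.
\end{enumerate}

Put $\Phi_0=\cI_{\Gamma'}(1,1)$. By Lemmas~\ref{lem:layers}(2) and~\ref{lem:basic}, the sheaf $(\Phi_0)_Y(n)$ is acyclic for $n\ge0$, and $\reg N(\Phi_0)\le0$.

The sheaf $(\cI_{\Gamma'})_Y$ is the ideal of the reduced locus in $Y$ where $s^{-1}\ell$ and $\ell$ span a linear space in $F$. This locus maps onto $Z_2$. Hence $\cJ=\pi_*(\cI_{\Gamma'})_Y$ is the ideal sheaf of $Z_2$ in $Z_1$. By \eqref{eq:twist}, there is an exact sequence
\[
0\to\pi_*(\Phi_0)_Y\to\cJ(2)\to\cF'\to0
\]
with $\cF'$ of finite length. The Leray spectral sequence gives $H^1(Z_1,\pi_*(\Phi_0)_Y(n))=0$ for $n\ge0$. It follows that $\reg M(\cJ(2))\le0$, and that $H^1(Z_1,\cJ(n))=0$ for $n\ge2$.

So the kernel of $A^{(1)}\to A^{(2)}$ has regularity at most $2$, and the cokernel lies in degrees at most $1$. Therefore $\reg A^{(2)}\le1$, and $A^{(2)}$ is Koszul by Lemma~\ref{lem:reg}(2).
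\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:seven} and~\ref{thm:main}]
If $b=1$, the Cox ring is the Pl\"ucker algebra of $\Gr(a,a+c)$ \cite[Remark 3.9]{CT06}, which is Koszul. If $b\in\{2,3\}$, then Lemma~\ref{lem:existence} and Theorem~\ref{thm:model} identify the Cox ring with $A^{(b-1)}$ for some regular $s$. This algebra is Koszul by Propositions~\ref{prop:one} and~\ref{prop:two}. Theorem~\ref{thm:seven} is the case $(a,b,c)=(2,3,4)$.
\end{proof}

\begin{remark}
The Betti numbers of $\CC$ over a Koszul algebra with Hilbert series $H(t)$ are the coefficients of $1/H(-t)$. The Hilbert function computed in \cite{BePa22} therefore determines all of them for $\Cox(X_{7,3})$. From $H(t)=1+129t+4165t^2+\cdots$ we get $1+129t+12476t^2+\cdots$. Here $12476=\binom{129}{2}+4220$, in agreement with the $4220$ quadrics found there.
\end{remark}

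\begin{remark}
The hypothesis excluding \eqref{eq:cuspidal} is used only in Lemma~\ref{lem:existence}, to find a nodal anticanonical curve. On the excluded surfaces every singular anticanonical curve is cuspidal. The points then define an element of the Lie algebra of $T$ rather than of $T$, and the splitting in Proposition~\ref{prop:cycle} does not apply.
\end{remark}

\end{document}
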